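# Ground state energy of the $f=1$ spinor Bose-Einstein condensates beyond the Lee-Huang-Yang order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the ground state energy density of the antiferromagnetic $f=1$ spinor condensate, at density $n$ and arbitrary magnetization, with an error $O(n^{7/2})$. The result adds the terms $n^3\ln n$, $n^3$ and $n^{7/2}\ln n$ to the Bogoliubov energy. Both logarithms depend only on the two $s$-wave scattering lengths. The $n^3$ term also contains the effective ranges and two three-body scattering hypervolumes. Its universal part is reduced to a convergent integral, whose leading spin-dependent terms are evaluated in closed form for weak spin exchange.

&nbsp;

Optical traps leave the hyperfine spin of a Bose-Einstein condensate (BEC) free to rotate [1]. For $f=1$ the sign of the spin exchange interaction then selects a ferromagnetic or an antiferromagnetic ground state [2]. Huang and Gou [3] found the first quantum correction to the energy of these states in a magnetic field. It is the spinor form of the Lee-Huang-Yang (LHY) term, of order $n^{5/2}$. Uchino, Kobayashi and Ueda [4] extended it to $f=2$ and to a quadratic Zeeman shift, and the excitation spectrum is known to the same order [5]. For two-component mixtures with soft potentials the LHY term has been proved [6].

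More is known for the one-component gas. The term $n^3\ln n$ was found in 1959 [7], and the constant under the logarithm by Braaten and Nieto [8]. The term $n^{7/2}\ln n$ follows from the renormalization group [9]. Tan [10] expressed the constant through a three-body scattering hypervolume. Three-body collisions of $f=1$ atoms, their hypervolumes and their mean-field effects were studied in Refs. [11,12]. To our knowledge, the many-body fluctuations of the same order have not been calculated for a spinor BEC. A recent two-loop study of a binary mixture [13] omits the three-quasiparticle diagrams, which produce the logarithm.

We calculate these fluctuations here. The method is the loop expansion of Refs. [8,9], and the error estimates rest on its power counting. They are not rigorous bounds. We first fix the coupling constants by scattering in vacuum, and then show that they remove the divergence of the ground state energy.

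Set $\hbar=m=1$, $\epsilon_k=k^2/2$ and $\int_{\bf k}=\int d^3k/(2\pi)^3$. The Hamiltonian density is

$$
\mathcal H=\tfrac12\nabla\psi_\alpha^\dagger\cdot\nabla\psi_\alpha+\tfrac12G_{\alpha\beta,\gamma\delta}\,\psi^\dagger_\alpha\psi^\dagger_\beta\psi_\gamma\psi_\delta-\Omega(\hat n_+-\hat n_-)+\cdots ,\tag{1}
$$

$$
G_{\alpha\beta,\gamma\delta}=\frac g2(\delta_{\alpha\gamma}\delta_{\beta\delta}+\delta_{\alpha\delta}\delta_{\beta\gamma})-g_sS_{\alpha\beta}S_{\gamma\delta}.\tag{2}
$$

Here $\alpha=+,0,-$, and the nonzero elements of $S$ are $S_{+-}=S_{-+}=-S_{00}=1$. If $a_0$ and $a_2$ are the scattering lengths for pair spin 0 and 2, then

$$
g_{n,s}=4\pi a_{n,s},\qquad g=g_n+g_s,\qquad a_n=\frac{a_0+2a_2}{3},\qquad a_s=\frac{a_2-a_0}{3}.
$$

We assume short-range forces and $a_n,a_s>0$.

The dots in Eq. (1) include a three-body contact term $\frac16\psi^\dagger\psi^\dagger\psi^\dagger\,h\,\psi\psi\psi$. The operator $h$ has eigenvalues $h_F$ in the symmetric channels of total spin $F=1,3$, and contributes at order $n^3$. There are also two-body terms with two gradients. They vanish for a uniform field and first affect the energy at order $n^{7/2}$, but are needed to determine $h_F$. Each loop costs a factor $(na_n^3)^{1/2}$ at fixed $a_s/a_n$. We use dimensional regularization, which performs the two-body subtractions of Ref. [3] automatically.

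We begin with three atoms at zero energy, in a normalized symmetric spin state $\chi$ of total spin $F$. This problem is treated in Refs. [10,12], but we need its solution in the same regularization as the many-body energy. Write

$$
\Psi=(2\pi)^6\delta({\bf q}_1)\delta({\bf q}_2)\chi+\frac{2}{q_1^2+q_2^2+q_3^2}\sum_{i=1}^3f_i({\bf q}_i),
$$

where $\sum_i{\bf q}_i=0$ and atom $i$ is the spectator in $f_i$. Let $A=G/4\pi$ act on atoms 2 and 3, and let $K$ be the sum of the two cyclic permutations of the spins. The amplitude $f=f_1$ generated by $G$ obeys the Skorniakov-Ter-Martirosian equation [14]

$$
\Big(1-\tfrac{\sqrt3}{2}qA\Big)f({\bf q})=-4\pi A\Big[(2\pi)^3\delta({\bf q})\chi+K\int_{\bf k}\frac{f({\bf k})}{q^2+k^2+{\bf q}\cdot{\bf k}}\Big].\tag{3}
$$

We iterate it using

$$
\int_{\bf k}\frac{k^{\nu-2}}{q^2+k^2+{\bf q}\cdot{\bf k}}=q^{\nu-1}\mathcal M(\nu),\qquad \mathcal M(\nu)=\frac{\sin(\pi\nu/6)}{2\pi\nu\cos(\pi\nu/2)}.\tag{4}
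$$

With $\beta=AKA\chi$, the first four orders are

$$
\begin{aligned}
f^{(1)}&=-4\pi(2\pi)^3\delta({\bf q})A\chi,\qquad f^{(2)}=\frac{16\pi^2\beta}{q^2},\\
f^{(3)}&=\frac{\gamma}{q},\qquad \gamma=16\pi^2A\Big(\frac{\sqrt3}{2}-\frac\pi3K\Big)\beta,\\
f^{(4)}&=\frac{\sqrt3}{2}A\gamma-\frac2\pi AK\gamma\Big[\ln\frac\Lambda q+1-\frac{\pi}{2\sqrt3}\Big].
\end{aligned}\tag{5}
$$

In $f^{(4)}$ we have split the integral at $k=\Lambda\gg q$. The part above $\Lambda$ has a pole at dimension $d=3$, and we combine it with the bare coupling:

$$
h_F(\Lambda)=h_F+12\pi\int_{k>\Lambda}\frac{d^dk}{(2\pi)^d}\,\frac{\langle\chi|AKf^{(3)}(k)\rangle}{k^2}.\tag{6}
$$

Here $f^{(3)}$ is also evaluated in $d$ dimensions.

The $s$-wave gradient vertex is $\pi B(p^2+p'^2)$, where $p$ and $p'$ are relative momenta. The pair operator $B$ has eigenvalues $a_0^2r_0$ and $a_2^2r_2$, with $r_{0,2}$ the effective ranges. The vertex can replace either collision in $f^{(2)}$. In the first, $p^2+p'^2=q^2$. In the second it equals $q^2/4-3q^2/4$, apart from a term that cancels the final propagator. This adds $4\pi^2(AKB-\frac12BKA)\chi$ to $f$. A $p$-wave vertex leaves the last pair in an antisymmetric spin state, which has no projection on $\chi$.

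Following Tan, we define the hypervolume $D_F$, for a reference length $\ell$, by the order $q^0$ of the projected wave function:

$$
\sum_i\langle\chi|f_i\rangle\Big|_{q^0}=-64\pi W_F\ln(q_1q_2q_3\ell^3)-D_F .\tag{7}
$$

Terms of $\Psi$ that vanish when all three atoms are far apart are disregarded. Thus $D_F$ can be read from a solution of the three-body Schrödinger equation. For $\ell=a_2$, $D_3$ is the hypervolume of Ref. [10] for polarized atoms. If recombination is possible we take the real part.

The contact term contributes $-h_F(\Lambda)$ to the left side of Eq. (7). Hence

$$
h_F(\Lambda)=D_F+R_F-24\sqrt3\pi^2Y_F+192\pi W_F\Big[\ln(\Lambda\ell)+1-\frac{\pi}{2\sqrt3}\Big],\tag{8}
$$

where

$$
W_F=\langle\beta|\tfrac\pi6K-\tfrac{\sqrt3}{4}|\beta\rangle,\quad Y_F=\langle\chi|A^2(\tfrac\pi3K-\tfrac{\sqrt3}{2})|\beta\rangle,\quad R_F=6\pi^2\langle\chi|AKB|\chi\rangle .
$$

On states symmetric in atoms 2 and 3, with the same total spin and projection as $\chi$, we have $K=3|\chi\rangle\langle\chi|-1$. The moments $m_j=\langle\chi|A^j|\chi\rangle$ equal $a_2^j$ for $F=3$ and $(5a_0^j+4a_2^j)/9$ for $F=1$. Therefore

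$$
\begin{aligned}
W_F&=\frac\pi2(3m_1^2-m_2)^2-\Big(\frac\pi6+\frac{\sqrt3}{4}\Big)(9m_1^2m_2-6m_1m_3+m_4),\\
Y_F&=\pi m_2(3m_1^2-m_2)-\Big(\frac\pi3+\frac{\sqrt3}{2}\Big)(3m_1m_3-m_4),\\
R_F&=6\pi^2\big(3m_1\langle\chi|B|\chi\rangle-\langle\chi|AB|\chi\rangle\big).
\end{aligned}\tag{9}
$$

In particular $W_3=Y_3=wa_2^4$, with $w=4\pi/3-\sqrt3$.

We now turn to the condensate. The magnetization is conserved, so we first calculate the energy density $\mathcal E(n,t)$ at magnetization density $nt$, $0\le t<1$, without the Zeeman energy. We expand about

$$
\phi=\sqrt n\,\zeta,\qquad \zeta_\pm=\sqrt{(1\pm t)/2},\qquad \zeta_0=0,
$$

and put

$$
y=1-t^2,\qquad a=a_n+a_st^2,\qquad \eta=a_s/a .
$$

The mean-field energy is $2\pi an^2$. The state $\zeta\otimes\zeta\otimes\zeta$ has weight $3y/5$ in the channel $F=1$. We therefore define

$$
W=\frac{3y}{5}W_1+\Big(1-\frac{3y}{5}\Big)W_3,\tag{10}
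$$

and likewise $Y$, $R$, $D$ and $h(\Lambda)$.

The quadratic Hamiltonian separates into three modes $i=\rho,\sigma,0$, with momentum-independent real spin vectors $e_i$. Let $\mathsf g$ be the $2\times2$ matrix with $\mathsf g_{\pm\pm}=g$ and $\mathsf g_{+-}=g_n-g_s$. Then $e_\rho$ and $e_\sigma$ diagonalize the matrix with elements $\phi_\alpha\mathsf g_{\alpha\beta}\phi_\beta$, and $e_0$ is the state $m_f=0$. The spectrum is $E_i=[(\epsilon_k+L_i)^2-\Delta_i^2]^{1/2}$, where [3]

$$
L_{\rho,\sigma}=\Delta_{\rho,\sigma}=\frac n2\Big[g\pm\sqrt{g^2-4g_ng_sy}\Big],\qquad L_0=g_sn,\qquad \Delta_0=g_sn\sqrt y .\tag{11}
$$

The Bogoliubov transformation is $a_{i,\bf k}=u_i(b_{i,\bf k}-\lambda_ib^\dagger_{i,-\bf k})$, with

$$
\lambda_i=\frac{\Delta_i}{\epsilon_k+L_i+E_i},\qquad u_i^2=\frac1{1-\lambda_i^2}.
$$

Mode $i$ has zero-point energy $\mathcal E_i=\frac12\Delta_i\int_{\bf k}(\Delta_i/k^2-\lambda_i)$. The sum is the correction found in Ref. [3],

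$$
\mathcal E^{(1)}=\frac{8}{15\pi^2}\Big[\Delta_\rho^{5/2}+\Delta_\sigma^{5/2}+L_0^{5/2}\,y\,\mathcal F(t^2)\Big],\tag{12}
$$

$$
\mathcal F(t^2)=\frac{15\sqrt2}{32}\int_0^\infty dx\,\frac{1-x^2+\sqrt{t^2+2x^2+x^4}}{1+x^2+\sqrt{t^2+2x^2+x^4}},\qquad \mathcal F(0)=1 .
$$

We also need the normal and anomalous averages of the fluctuating field. They are the matrices $N=\sum_iN_ie_ie_i^T$ and $\mathcal A=\sum_i\mathcal A_ie_ie_i^T$, with

$$
N_i=\int_{\bf k}u_i^2\lambda_i^2,\qquad \mathcal A_i=\Delta_i\int_{\bf k}\Big(\frac1{k^2}-\frac1{2E_i}\Big).
$$

For the two gapless modes, $\mathcal A_i=3N_i=\Delta_i^{3/2}/\pi^2$.

At two loops the quartic interaction enters in first order, and the cubic interaction $G_{\alpha\beta,\gamma\delta}\phi_\delta\,\delta\psi^\dagger_\alpha\delta\psi^\dagger_\beta\delta\psi_\gamma+{\rm h.c.}$ in second order. Contracting two fields of the cubic term leaves $J_\alpha(\delta\psi_\alpha+\delta\psi^\dagger_\alpha)$, where

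$$
J=\big[g({\rm tr}N+N+\mathcal A)-2g_sSNS-g_s\,{\rm tr}(S\mathcal A)\,S\big]\phi .
$$

Put $\xi_\pm=J_\pm/\phi_\pm$. At fixed chemical potentials this linear term shifts the condensate densities by $-\mathsf g^{-1}\xi$ and the grand potential by $-\frac12\xi\cdot\mathsf g^{-1}\xi$.

The conserved densities are $n_\pm+n_0/2$. They change by $\delta n=\tilde n-\mathsf g^{-1}\xi$, where $\tilde n_\pm=N_{\pm\pm}+N_{00}/2$. The Legendre transformation to fixed densities then adds $\frac12\delta n\cdot\mathsf g\,\delta n$, and $\mathsf g^{-1}$ cancels. Including the average of the quartic term, we obtain

$$
\begin{aligned}
\mathcal E_{\rm p}={}&\frac g2\big[({\rm tr}N)^2+{\rm tr}N^2+{\rm tr}\mathcal A^2\big]-g_s\Big[{\rm tr}(SNSN)+\frac12({\rm tr}\,S\mathcal A)^2\Big]\\
&+\frac12\tilde n\cdot\mathsf g\,\tilde n-\xi\cdot\tilde n .
\end{aligned}\tag{13}
$$

The cubic term also creates three quasiparticles $i,j,l$, with momenta ${\bf k}_1={\bf q}$ and ${\bf k}_{2,3}=-{\bf q}/2\pm{\bf p}$. The amplitude is $-u_iu_ju_l(X_{i;jl}+X_{j;li}+X_{l;ij})$, where

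$$
X_{i;jl}=\Gamma_{i;jl}(\lambda_i-\lambda_j\lambda_l),\qquad
\Gamma_{i;jl}=\sqrt n\,\big[g(\delta_{ij}\zeta_l+\delta_{il}\zeta_j)-2g_sS_{jl}(S\zeta)_i\big].\tag{14}
$$

All components here refer to the basis $e_i$. The second-order energy carries a symmetry factor $1/6$. After relabeling it becomes $-\frac12\int_{\bf q}\mathcal S(q)$, with

$$
\mathcal S(q)=\sum_{ijl}u_i^2\int_{\bf p}\left[\frac{u_j^2u_l^2X_{i;jl}(X_{i;jl}+X_{j;li}+X_{l;ij})}{E_i+E_j+E_l}-\frac{\Gamma_{i;jl}^2\lambda_i^2}{p^2}\right].\tag{15}
$$

The subtracted integral vanishes in dimensional regularization, and it makes the ${\bf p}$ integral convergent at $d=3$.

At large momenta $u_i\to1$ and $\lambda_i\to\Delta_i/k^2$. The identity $G(\phi\otimes\phi)=\sum_i\Delta_ie_i\otimes e_i$ shows that $\Gamma_{i;jl}\Delta_i$ are the components of $16\pi^2n^{3/2}\beta$ for $\chi=\zeta\otimes\zeta\otimes\zeta$. The ${\bf p}$ integrals in Eq. (15) then become those that generate $f^{(3)}$. In any dimension, therefore,

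$$
\mathcal S(q)\to-4\pi n^3\,\frac{\langle\chi|AKf^{(3)}(q)\rangle}{q^2}.\tag{16}
$$

At $d=3$ this is $128\pi^3Wn^3/q^3$. The leading correction comes from small $k_2$ or $k_3$ and is $O(q^{-4})$.

Comparison with Eq. (6) shows that the region $q>\Lambda$ converts the bare energy $hn^3/6$ into $h(\Lambda)n^3/6$. The pole cancels in every spin channel and leaves no finite remainder. With $k_0=\sqrt{4\pi na}$, define a dimensionless function by the convergent expression

$$
2\pi a^4n^3\,\Phi(\eta,t)=\mathcal E_{\rm p}-\frac1{4\pi^2}\int_0^\infty dq\Big[q^2\mathcal S(q)-\frac{128\pi^3Wn^3}{q}\,\theta(q-k_0)\Big].\tag{17}
$$

Inserting Eq. (8), we find that $\Lambda$ drops out:

$$
\boxed{\;\mathcal E^{(2)}=n^3\Big\{16\pi W\Big[\ln(4\pi na\ell^2)+2-\frac{\pi}{\sqrt3}\Big]+\frac{D+R}{6}-4\sqrt3\pi^2Y+2\pi a^4\Phi(\eta,t)\Big\}.\;}\tag{18}
$$

By Eq. (7), this is also independent of $\ell$.

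The next logarithm follows from the argument of Ref. [9]. No local operator gives a mean-field term $n^{7/2}$, so the only running coupling at that order is $h_F(\Lambda)$ inserted in one loop. The energy cannot depend on $\Lambda$, and the remaining diagrams contain it only through $\ln(\Lambda/k_0)$. We may thus take $\Lambda=k_0$. This adds $16\pi Wn^3\ln(na^3)$ to the mean-field energy functional, with the logarithm treated as a constant.

The matrix $\mathsf g$ then changes by the Hessian of this addition with respect to $n_\pm=n(1\pm t)/2$. By rotational invariance, the mode $0$ is affected only through $a_s\to a_s+\frac{24}{5}n(W_3-W_1)\ln(na^3)$. Expanding Eq. (12) gives

$$
\mathcal E^{(3)}_{\log}=\ln(na^3)\Bigg[\frac{64}{3\pi}\sum_{i=\rho,\sigma}\Delta_i^{3/2}\sum_{\alpha,\beta=\pm}e_{i\alpha}e_{i\beta}\phi_\alpha\phi_\beta\frac{\partial^2(n^3W)}{\partial n_\alpha\partial n_\beta}+\frac{12n(W_3-W_1)}{a_s}\,\mathcal E_0\Bigg],\tag{19}
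$$

where $\mathcal E_0$ is the last term of Eq. (12). The ground state energy density is

$$
\boxed{\;\mathcal E(n,t)=2\pi an^2+\mathcal E^{(1)}+\mathcal E^{(2)}+\mathcal E^{(3)}_{\log}+O(n^{7/2}).\;}\tag{20}
$$

In a given field, the setting of Ref. [3], we minimize $\mathcal E-\Omega nt$ over $t$. Expansion about the mean-field minimum gives

$$
\frac{E_{\rm GND}}{V}=\mathcal E(n,t)-\Omega nt-\frac{\big[\partial_t(\mathcal E^{(1)}+\mathcal E^{(2)})\big]^2}{2g_sn^2}+O(n^{7/2}),\qquad t=\frac{\Omega}{g_sn}<1 .\tag{21}
$$

For the fully polarized state, $t=1$, only the mode $\rho$ contributes. Equations (13) and (15) then reduce to the two-loop expression of Braaten and Nieto [8], and the same happens at $\eta=0$. Tan [10] writes the one-component $n^3$ term as

$$
2\pi a^4n^3\Big[8w\ln(na^3)+\frac{D}{12\pi a^4}+\frac{\pi r}{a}+C^E\Big],\qquad C^E=118.49892\ldots,
$$

with $r$ the effective range. Equation (18) reproduces the first three terms. The last fixes

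$$
\Phi_0\equiv\Phi(0,t)=C^E-8w\Big(\ln4\pi+2-\frac\pi{\sqrt3}\Big)+2\sqrt3\pi w\simeq91.831 .
$$

Next we evaluate $\Phi$ for $\eta\ll1$, the regime of $^{23}$Na. We measure momenta in units of $k_0$ and couplings in units of $4\pi a$. Then $\Phi$ is $128\pi^3$ times the right side of Eq. (17). Put $\delta=\eta t\sqrt y$ and $\zeta_\perp=(-\zeta_-,0,\zeta_+)$, and let $b=\sigma,0$ label the spin modes. To the required order, $e_\rho\propto\zeta-\delta\zeta_\perp$, $e_\sigma\propto\zeta_\perp+\delta\zeta$, and

$$
\begin{gathered}
\Delta_\rho=1+\delta^2,\qquad\Delta_\sigma=\eta y,\qquad\Delta_0=\eta\sqrt y,\\
\Gamma_{\rho;\rho\rho}=2+5\delta^2,\qquad\Gamma_{\rho;\rho\sigma}=-\delta,\qquad\Gamma_{\sigma;\rho\rho}=-2\delta,\\
\Gamma_{\rho;bb}=2\Delta_b,\qquad\Gamma_{b;b\rho}=1+L_b-\tau_b,\qquad\tau_\sigma=2\tau_0=2\eta t^2 .
\end{gathered}\tag{22}
$$

We expand by regions [15], separating hard momenta of order 1 from soft momenta of order $\sqrt\eta$. Regions with two soft loop momenta begin at order $\eta^3$, and triples without a $\rho$ mode at still higher order.

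Consider first the hard region. In Eq. (13) the terms preceding $-\xi\cdot\tilde n$ sum to $6(1+4\delta^2)N_\rho^2$, while $\xi\cdot\tilde n=(5+24\delta^2)N_\rho^2$. They contribute $(128/9\pi)(1+3\delta^2)$ to $\Phi$. The triple $\rho\rho\rho$ is a rescaled one-component integral, proportional to $\Gamma_{\rho;\rho\rho}^2\Delta_\rho^2$. It contributes $(1+7\delta^2)(\Phi_0-128/9\pi)+8w\delta^2$.

The triples $\rho\rho\sigma$ and $\rho bb$ contribute $\delta^2K_1$ and $\Delta_b^2K_2$, where

$$
K_1=-64\pi^3\!\int_{{\bf q},{\bf p}}\frac{u_1^2u_2^2(\lambda_1+\lambda_2-2\lambda_1\lambda_2)^2}{E_1+E_2+\epsilon_3},\qquad
K_2=-64\pi^3\!\int_{{\bf q},{\bf p}}\frac{u_1^2\big[2\lambda_1+(1-\lambda_1)(k_2^{-2}+k_3^{-2})\big]^2}{E_1+\epsilon_2+\epsilon_3}.\tag{23}
$$

Subscripts now label momenta, and $u$, $\lambda$, $E$ refer to the mode $\rho$. As in Eq. (15), each product $XX$ is cut off at $\Lambda$ in the momentum of the first index of its first factor. Power divergences and the term in $\ln\Lambda$ are dropped.

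For $K_1$ put $k_{1,2}=2\sinh\theta_{1,2}$, so that $\lambda=e^{-2\theta}$ and $u^2k\,dk=e^{2\theta}d\theta$. Let $x=e^{-\theta_1-\theta_2}$, $z=e^{-|\theta_1-\theta_2|}$ and $c=z+1/z$. The integral of the energy denominator over $k_3\,dk_3$ is

$$
\mathcal L=\ln\frac{(1-x)(c+1-x)}{(1+x)(c-1-x)},\qquad \mathcal L_0\equiv\mathcal L\big|_{x=0}=\ln\frac{P(z)}{P(-z)},
$$

where $P(z)=1+z+z^2$. Consequently

$$
-\frac\pi8K_1=\int_0^1\frac{dz}{z}\left\{\int_0^z\frac{dx}{x}\big[(c-2x)^2\mathcal L-c^2\mathcal L_0\big]+2(1+z^2)\mathcal L_0\ln z\right\}.\tag{24}
$$

The last term accounts for the products that are cut off in the larger momentum. The $x$ integral equals

$$
c^2H(z)+\Big[-8z+2c^2\ln\frac{1+z}{1-z}+4c\ln(1-z^2)-2(c^2-1)\mathcal L_0\Big],\tag{25}
$$

$$
H={\rm Li}_2(-z)-{\rm Li}_2(z)+{\rm Li}_2\Big(\frac{z^2}{P(-z)}\Big)-{\rm Li}_2\Big(\frac{z^2}{P(z)}\Big).
$$

Let ${\rm Cl}=\sum_{j\ge1}j^{-2}\sin(j\pi/3)=1.01494\ldots$, and let $\zeta(3)$ denote the Riemann zeta value. We integrate term by term, using $\mathcal L_0=-4\sum_{j\,\rm odd}\cos(2\pi j/3)z^j/j$. The bracket in Eq. (25) and the last term of Eq. (24) give, respectively,

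$$
-16+\frac{2\pi^2}{3}+\sqrt3\pi,\qquad -\frac{28}{9}\zeta(3)-\frac34\ln3+\frac{\sqrt3\pi}{4}-3-\frac{\pi^2}{12}+\frac{5\,{\rm Cl}}{\sqrt3}.
$$

In the remaining term we integrate by parts, with $c^2dz/z=d[\frac12(z^2-z^{-2})+2\ln z]$. This gives

$$
\int_0^1\frac{dz}{z}c^2H=-\frac72\zeta(3)+\Big(\frac34-\frac{\sqrt3\pi}{2}\Big)\ln3+\frac{3\sqrt3\pi}{4}-\frac{\pi^2}{24}+\frac{5\,{\rm Cl}}{2\sqrt3}-2Z,
$$

$$
Z=\int_{-1}^1\left[2\ln|z|\,\ln\frac{1+z}{P}\,\frac{dz}{z}-\frac12\ln^2P\,\frac{dz}{z}-\ln|z|\,\ln(1+z)\,d\ln P\right].
$$

The first term of $Z$ is $-\frac7{18}\zeta(3)$, by series expansion. The second is $\frac{14}{9}\zeta(3)-\frac{2\pi}{3}{\rm Cl}$, by moving the contour to the unit semicircle. In the third we write the product of logarithms as $\frac12[\ln^2|z|+\ln^2(1+z)-\ln^2|z/(1+z)|]$. The substitutions $z\to-1-z$, $1/z$ and $-z/(1+z)$, which preserve the roots of $P$, then reduce it to $\frac7{36}\zeta(3)$. Collecting terms,

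$$
K_1=\frac8\pi\Big[19+\frac{28}{3}\zeta(3)-2\sqrt3\pi-\frac{13\pi^2}{24}+\frac{\sqrt3\pi}{2}\ln3-\Big(\frac{4\pi}{3}+\frac{5\sqrt3}{2}\Big){\rm Cl}\Big]\simeq21.220 .\tag{26}
$$

In $K_2$ the denominator is $p^2+\kappa^2$, with $\kappa^2=E+q^2/4$. After partial fractions, the ${\bf p}$ integral multiplying $u^2$ is

$$
-\frac{\lambda^2\kappa}{\pi}+8\lambda(1-\lambda)\mathcal J+(1-\lambda)^2\Big[\frac2E\Big(\frac1{8q}-\mathcal J\Big)-\frac{\kappa}{2\pi(E+\epsilon)^2}\Big],\qquad \mathcal J=\frac{\arctan(q/2\kappa)}{2\pi q}.
$$

With $T=\epsilon/E$ and $\sec\omega=1+T$, we find

$$
-\frac{K_2}{32}=\int_0^{1-2/\Lambda^2}\frac{T\,dT}{1-T}\Big[\frac{4\omega}{(1+T)^2}-\frac{3\tan\omega}{(1+T)^3}+\frac{\pi/2-\omega}{1+T}\Big]+2\pi(s_1+s_2).\tag{27}
$$

The finite part of the integral is $\frac{17\pi}{24}-\frac{13\sqrt3}{16}-\frac{3\sqrt3}{8}\ln3-\frac\pi2\ln2+\frac16{\rm Cl}$.

The constants $s_1$ and $s_2$ move the cutoff from $k_1$ to $k_2$ in the terms $k_2^{-4}$ and $k_2^{-2}k_3^{-2}$. At $q=1$ they are

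$$
s_1=-\int_{\bf p}\frac{\ln k_2}{k_2^4(p^2+\frac34)}=\mathcal M'(2)=\frac{\sqrt3}{16\pi}-\frac1{48},\qquad
s_2=-\int_{\bf p}\frac{\ln k_2}{k_2^2k_3^2(p^2+\frac34)}=\frac{\ln2}{8}-\frac{\rm Cl}{8\pi}.
$$

To obtain $s_2$, evaluate the $d$-dimensional tail with each of the two cutoffs. The difference gives $s_2=\frac12\partial_d[3\mathcal J_d(\frac{\sqrt3}2)-2\mathcal J_d(\frac12)]$ at $d=3$, where

$$
\mathcal J_d(\kappa)=\frac{\Gamma(2-d/2)}{(4\pi)^{d/2}}\int_0^1dx\,\big[x\kappa^2+x(1-x)/4\big]^{d/2-2}.
$$

Hence

$$
K_2=22\sqrt3-\frac{64\pi}{3}+12\sqrt3\ln3+8\pi\ln2+\frac83{\rm Cl}\simeq14.046 .\tag{28}
$$

There remains the region with one soft spin quasiparticle. Expanding the triple $\rho bb$ to relative order $\eta$ gives

$$
-\int_{\bf k}u_b^2\Big\{\lambda_b^2\Big[\Gamma_{b;b\rho}^2I_1-(\epsilon_k+L_b+E_b)I_2+\tfrac23\epsilon_kI_3\Big]+2\Delta_b\lambda_bI_4\Big\},\tag{29}
$$

where the hard integrals are

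$$
\begin{aligned}
I_1&=\int_{\bf q}\frac{T}{E+\epsilon}=-\frac4{3\pi^2},&
I_2&=\int_{\bf q}\frac{T}{(E+\epsilon)^2}=\frac1{3\pi^2},\\
I_3&=\int_{\bf q}\frac{Tq^2}{(E+\epsilon)^3}=\frac4{15\pi^2},&
I_4&=\int_{\bf q}\frac{1-T+T/q^2}{E+\epsilon}=\frac7{6\pi^2}.
\end{aligned}
$$

The scaling of $\mathcal E_b$ with the mass and the couplings implies $\int_{\bf k}u_b^2\lambda_b^2\epsilon_k=-\frac32\mathcal E_b$ and $L_bN_b+\Delta_b\mathcal A_b=\frac52\mathcal E_b$. Expression (29) and the $\rho$–$b$ cross terms of Eq. (13) are then, respectively,

$$
\frac1{\pi^2}\Big[\frac43(1+2L_b-2\tau_b)N_b+2\Delta_b\mathcal A_b+\frac4{15}\mathcal E_b\Big],\qquad
\frac1{\pi^2}\Big[-\frac43(1-2\tau_b)N_b+\frac23\Delta_b\mathcal A_b\Big].
$$

The terms of order $\eta^{3/2}$ cancel, and the sum is $104\,\mathcal E_b/15\pi^2$. Altogether,

$$
\begin{aligned}
\Phi(\eta,t)={}&\Phi_0+\eta^2y\Big[t^2\Big(7\Phi_0-\frac{512}{9\pi}+8w+K_1\Big)+(1+y)K_2\Big]\\
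&+\frac{106496}{225\pi}\,\eta^{5/2}\big[y^{5/2}+y\mathcal F(t^2)\big]+O(\eta^3\ln\eta).
\end{aligned}\tag{30}
$$

This expansion can be checked in two ways. First, the logarithms dropped from $K_1$ and $K_2$ are $-16(\frac\pi3-\frac{\sqrt3}{2})\ln\Lambda$ and $-16(\frac{5\pi}3-\frac{3\sqrt3}{2})\ln\Lambda$. Together with the triple $\rho\rho\rho$ they give

$$
W/a^4=w+\eta^2y\Big(\frac{10\pi}{3}-3\sqrt3+6wt^2\Big)+O(\eta^3).
$$

This agrees with the three-body result, Eqs. (9) and (10), for every $t$.

Second, the $\eta^{5/2}$ term should be the change of the spin modes' LHY energy, which scales as $m^{3/2}g_s^{5/2}$, under renormalization by density fluctuations. The magnon mass is multiplied by $1+\frac{64}{45}\sqrt{na^3/\pi}$ [5]. To first order in $a_s$ the energy is that of a one-component gas with scattering length $a$, so $g_s$ is multiplied by $1+\frac{64}{3}\sqrt{na^3/\pi}$. The predicted coefficient is

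$$
\frac{128}{15\pi}\Big(\frac32\cdot\frac{64}{45}+\frac52\cdot\frac{64}{3}\Big)=\frac{106496}{225\pi},
$$

as in Eq. (30).

Finally, we choose $\ell=a$ and use $Y/a^4=w+\eta^2y(\frac{16\pi}{3}-6\sqrt3+6wt^2)+O(\eta^3)$. Equation (18) becomes

$$
\mathcal E^{(2)}=n^3\Big[16\pi W\ln(na^3)+\frac{D+R}{6}+2\pi a^4C\Big],\tag{31}
$$

$$
C=118.499+\eta^2y\,(73.53+811.54\,t^2)+150.66\,\eta^{5/2}\big[y^{5/2}+y\mathcal F(t^2)\big]+O(\eta^3\ln\eta).\tag{32}
$$

In zero field the two logarithms take a simple form for any $a_s/a_n$:

$$
W=w\,a_n^4+\Big(\frac{10\pi}{3}-3\sqrt3\Big)a_n^2a_s^2+(4\pi-2\sqrt3)\,a_na_s^3+\Big(\frac{2\pi}{3}-\sqrt3\Big)a_s^4,\tag{33}
$$

$$
\mathcal E^{(3)}_{\log}=1024\sqrt\pi\,\Big[a_n^{3/2}W+\frac25a_s^{3/2}(W_3-W_1)\Big]n^{7/2}\ln(na_n^3).\tag{34}
$$

Spin exchange thus always increases the coefficient of Wu's logarithm in the polar state. At $a_s=a_n$ it is seven times the one-component value.

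A quadratic Zeeman term $Q(\hat n_++\hat n_-)$, with $|Q|$ of order $g_sn$, can be included through order $n^3$. It shifts the $L_i$ but leaves the vertices and the tail (16) unchanged. It also brings in one more two-body parameter,

$$
v=\int_0^\infty\big[(\varphi_0-\varphi_2)^2-(a_0-a_2)^2\big]dr,
$$

where $\varphi_{0,2}(r)\to r-a_{0,2}$ are the zero-energy radial solutions. To see this, note that a condensate pair has the wave function $[\varphi_2+(\varphi_0-\varphi_2)P_{\rm s}]\,\zeta\otimes\zeta/r$, with $P_{\rm s}$ the singlet projector. The singlet has weight $y/3$ and mean Zeeman energy $4Q/3$. We apply first-order perturbation theory relative to the Zeeman energy of the separated pair. The constant subtracted in $v$ is already contained in the loop.

For $Q<0$ one therefore sets $L_0=g_sn-Q$ and adds $Qn-\frac{4\pi}{9}vQyn^2$ to the energy. For $Q>0$ and $t=0$ the condensate occupies $m_f=0$. After a spin rotation, one sets $L_\sigma=L_0=g_sn+Q$ and adds $\frac{8\pi}{9}vQn^2$. In both cases $\mathcal E^{(1)}=\sum_i\mathcal E_i$, and Eqs. (13)–(18) hold with the shifted $L_i$.

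In conclusion, we have extended the ground state energy of the antiferromagnetic $f=1$ spinor BEC from the LHY term to an expansion with error $O(n^{7/2})$, at any magnetization below saturation. The divergence that survives the two-body subtractions is removed by the three-body couplings in the channels $F=1$ and $F=3$. Every parameter in Eqs. (20) and (21) is fixed by the scattering of two or three atoms in vacuum. The logarithmic coefficients are explicit for all $a_s/a_n$. The universal constant is given in general by the integral (17), which we have not evaluated numerically, and for weak spin exchange by Eq. (30).
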